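# A right-angled Artin group whose smooth and topological Hausmann–Weinberger invariants differ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller Eismeier proved that the least Euler characteristic of a closed oriented 4-manifold with given fundamental group can increase if the manifold is required to be smooth. His proof rests on an aspherical manifold that Davis and Januszkiewicz obtained by hyperbolization. We give a direct proof, for an explicit right-angled Artin group, that uses neither hyperbolization nor asphericity. Beyond the theorems of Freedman and Rokhlin, it needs only linear algebra and basic algebraic topology.

## 1. Introduction

Manifolds are connected, and (co)homology has integer coefficients unless stated otherwise. For a finitely presented group $\pi$, let $q^{\mathrm{TOP}}(\pi)$ be the least Euler characteristic of a closed oriented topological 4-manifold with fundamental group $\pi$. Define $q^{\mathrm{DIFF}}(\pi)$ in the same way using smooth manifolds. These invariants go back to Hausmann and Weinberger [HW]. Kotschick [K, Problem 2.7] asked whether they always agree.

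### The known proof

Miller Eismeier [ME] showed that they do not, and his is the only earlier proof I know of. He takes the closed aspherical spin 4-manifold of signature 8 from [DJ, Theorem 5a.1]. He shows that every manifold minimizing $\chi$ for its fundamental group is again spin of signature $\pm 8$, and applies Rokhlin's theorem.

That deduction is short because the difficulty lies in [DJ]. There one builds a hyperbolized simplex by induction on dimension and substitutes it into a triangulation of the $E_8$ homology manifold. One then proves that the result is aspherical, keeps track of $w_2$ and the signature, and removes the singular point using Freedman's theorem.

### What is new

We remove [DJ] from the argument and cite nothing in its place. We also obtain an explicit group and the value of its topological invariant.

The *$E_8$ tree* is a path with seven vertices, together with an eighth vertex joined to the third. Attach a pentagon at each of its eight vertices, using four new vertices and five new edges each time. The resulting graph $\Gamma$ has 40 vertices, 47 edges and no triangles.

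Let $\pi$ be the group with two generators $a_v,b_v$ for each vertex $v$ of $\Gamma$, and with relators

$$[a_v,b_v]\quad\text{for each vertex } v,$$

$$[a_u,a_v],\quad [a_u,b_v],\quad [b_u,a_v],\quad [b_u,b_v]\quad\text{for each edge } uv.$$

This is a right-angled Artin group with 80 generators and $40+4\cdot47=228$ relators.

**Theorem.** $q^{\mathrm{TOP}}(\pi)=70<q^{\mathrm{DIFF}}(\pi)$.

The main new step is to take a plumbing of copies of $S^2\times D^2$ and replace the disc $D^2$ by a punctured torus throughout. This does not change the boundary, and it produces exactly the relators above. The pentagons let us obtain the $E_8$ form from spheres of square zero, whose normal bundles are trivial.

### What is used

We quote two classical theorems. The earlier proof also uses both.

**Freedman's theorem** ([F, Theorem 1.4′], [FQ, Corollary 9.3C]). *Every integral homology 3-sphere bounds a compact contractible topological 4-manifold.*

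**Rokhlin's theorem** ([R]). *The signature of a closed smooth spin 4-manifold is divisible by 16.*

The plan of forcing every minimizer to violate Rokhlin's congruence is that of [ME]. The inequality in Lemma 2 is an instance of the bound in [HW]. Computing intersection forms from products of one-dimensional classes follows Kirk–Livingston [KL] and Hildum [H]. Kirk and Livingston also remarked, for a free abelian group, that a hypothetical minimizer of signature 8 could not be smooth [KL, §5].

## 2. The forms carried by $\Gamma$

A *signing* of $\Gamma$ is a symmetric bilinear form on the free abelian group on its vertices such that $u\cdot v=\pm1$ if $uv$ is an edge, and $u\cdot v=0$ otherwise. In particular $v\cdot v=0$. In the *positive* signing all the signs are $+$.

Recall that the $E_8$ matrix has $2$ on the diagonal, $1$ for each edge of the $E_8$ tree, and $0$ elsewhere. It is positive definite and has determinant 1.

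**Lemma 1.** *The positive signing is unimodular. Every unimodular signing has signature $\pm8$.*

*Proof.* Fix a signing. Let $r,p_1,p_2,p_3,p_4$ be the vertices of a pentagon in cyclic order, with $r$ in the tree. Replacing some $p_i$ by $-p_i$, we may assume that

$$r\cdot p_1=p_1\cdot p_2=p_2\cdot p_3=p_3\cdot p_4=1,\qquad p_4\cdot r=\varepsilon_r\in\{\pm1\}.$$

The pairs $(p_1,p_2)$ and $(p_3-p_1,p_4)$ span orthogonal copies of the hyperbolic plane $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The vector

$$r'=r-p_2+p_4+\varepsilon_r(p_1-p_3)$$

is orthogonal to each $p_i$, and $r'\cdot r'=2\varepsilon_r$. For distinct tree vertices $r,s$ we have $r'\cdot s'=r\cdot s$. So the signing is isomorphic to $16H\oplus Q$, where the $8\times8$ matrix $Q$ has diagonal entries $2\varepsilon_r$, an entry $\pm1$ for each edge of the tree, and zeros elsewhere.

On a tree, the edge signs can be changed at will by changing the signs of basis vectors. Hence $Q\cong\pm E_8$ if all the $\varepsilon_r$ are equal. In that case, which includes the positive signing, the form is unimodular of signature $\pm8$.

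If the $\varepsilon_r$ are not all equal, sort the basis by their signs:

$$Q=\begin{pmatrix}Q_+&B\\ B^{T}&-Q_-\end{pmatrix}.$$

Up to signs of basis vectors, $Q_+$ and $Q_-$ are principal submatrices of $E_8$, so they are positive definite integer matrices. Since the tree is connected, $B\neq0$. Thus $B^TQ_+^{-1}B$ is positive semidefinite and nonzero, and

$$|\det Q|=\det Q_+\cdot\det\bigl(Q_-+B^TQ_+^{-1}B\bigr)>\det Q_+\cdot\det Q_-\ge1 .$$

So the signing is not unimodular. $\square$

## 3. The lower bound

**Lemma 2.** *Let $M$ be a closed oriented topological 4-manifold with $\pi_1(M)\cong\pi$. Then $\chi(M)\ge70$. If equality holds, the intersection form of $M$ is even and has signature $\pm8$.*

*Proof.* Since $H_1(M)=\mathbb Z^{80}$, the group $H^2(M)$ is free abelian and $\chi(M)=b_2(M)-158$. For each generator $g$ of $\pi$, let $g^*\in H^1(M)$ be the dual class. Call two distinct generators *linked* if their commutator, in some order, is one of the 228 relators.

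A linked pair $g,h$ commutes, so it gives a map $T^2\to M$. On this torus $g^*h^*$ evaluates to $\pm1$, while the product belonging to any other linked pair evaluates to $0$. Evaluation on the 228 tori is therefore a homomorphism $H^2(M)\to\mathbb Z^{228}$ that sends the 228 products to a basis. Hence $b_2(M)\ge228$, that is, $\chi(M)\ge70$.

Suppose equality holds. Then this homomorphism is an isomorphism, so the 228 products form a basis of $H^2(M)$. Each has square zero, so the form is even.

If $g,h$ are equal or not linked, killing all other generators maps $\pi$ onto a free group. Then $g^*$ and $h^*$ are pulled back from a wedge of circles, so $g^*h^*=0$. A product of two basis elements therefore vanishes unless it involves four pairwise linked generators. As $\Gamma$ has no triangles, these must be $a_u,b_u,a_v,b_v$ for some edge $uv$.

Put $x_v=a_v^*b_v^*$ and $w_{uv}=\langle x_ux_v,[M]\rangle$, so that $w_{uv}=0$ unless $uv$ is an edge. By the previous paragraph, the intersection form is the orthogonal sum of:

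- the span of the classes $x_v$, with matrix $(w_{uv})$;
- for each edge $uv$, the two planes spanned by $\{a_u^*a_v^*,\ b_u^*b_v^*\}$ and by $\{a_u^*b_v^*,\ b_u^*a_v^*\}$, each with matrix $\pm w_{uv}H$.

By Poincaré duality every summand is unimodular. The planes show that $w_{uv}=\pm1$ for every edge, and they have signature zero. Thus $(w_{uv})$ is a unimodular signing of $\Gamma$, and Lemma 1 gives $\sigma(M)=\pm8$. $\square$

## 4. A manifold attaining the bound

**Lemma 3.** *There is a closed oriented topological 4-manifold $N$ with $\pi_1(N)\cong\pi$ and $\chi(N)=70$.*

*Proof.* **Step 1: plumbing with an arbitrary fibre.** Let $F$ be a compact oriented surface with one boundary circle, and take a copy $F_v$ for each vertex $v$. Let $S_v$ be a 2-sphere with one hole for each neighbour $u$ of $v$. Fill the hole for each $u$ with a copy of $F_u$, obtaining a closed oriented surface $\Sigma_v$.

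Form $P(F)$ from the disjoint union of the products $\Sigma_v\times F_v$ as follows. For each edge $uv$, identify

$$F_u\times F_v\subset\Sigma_v\times F_v\qquad\text{with}\qquad F_v\times F_u\subset\Sigma_u\times F_u$$

by exchanging the factors. The exchange preserves orientation, so $P(F)$ is a compact oriented 4-manifold. It is the union of *vertex pieces* $S_v\times F_v$ and *edge pieces* $F_u\times F_v$. Its boundary is

$$Y=\bigcup_v S_v\times\partial F_v,$$

glued along the tori $\partial F_u\times\partial F_v$. The 3-manifold $Y$ is connected and **does not depend on $F$**.

**Step 2: $Y$ bounds a simply connected manifold $C$ with $\chi(C)=9$.** The manifold $P(D^2)$ is the usual plumbing of copies of $S^2\times D^2$ along $\Gamma$. It deformation retracts to the union of its 40 core spheres. These form a basis of $H_2$, in which the intersection form is the positive signing. The group $H_1$ has a basis of eight loops, one around each pentagon. We may take these to be disjoint embedded circles in $Y$, since each $S_v\times\partial F_v$ is connected.

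Attach 2-handles along the eight circles, with any framings, to obtain $W$. Then $H_1(W)=0$, while $H_2$ and the intersection form are unchanged. By Lemma 1 this form is unimodular, so the first map in the exact sequence

$$H_2(W)\to H_2(W,\partial W)\to H_1(\partial W)\to H_1(W)=0$$

is an isomorphism. Hence the connected 3-manifold $\partial W$ is a homology sphere. By Freedman's theorem it bounds a compact contractible manifold $\Delta$.

Let $C$ be the complement of the interior of $P(D^2)$ in $W\cup\Delta$. Then $\partial C=Y$, and $C$ is $\Delta$ with the eight 2-handles attached upside down. So $C$ is simply connected and $\chi(C)=9$.

**Step 3: the manifold and its Euler characteristic.** From now on let $F$ be a torus with an open disc removed, and set

$$N=C\cup_Y P(F).$$

This closed manifold is orientable, because both parts are orientable and $Y$ is connected. The surface $\Sigma_v$ has genus $\deg v$, and $\chi(F)=-1$. Inclusion–exclusion gives

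$$\chi(P(F))=\sum_v(2\deg v-2)-47=188-80-47=61 .$$

Since $\chi(Y)=0$, we get $\chi(N)=9+61=70$.

**Step 4: the fundamental group.** We build $N$ from $C$ one piece at a time and apply van Kampen's theorem. Since $C$ is simply connected, loops may be based anywhere in $C$ without ambiguity. Let $a_v,b_v$ be standard free generators of $\pi_1(F_v)$, based at a point $*_v\in\partial F_v$, so that $\partial F_v$ represents $[a_v,b_v]$.

First attach the vertex pieces. The piece $S_v\times F_v$ is attached along the connected set $S_v\times\partial F_v\subset C$. It therefore adds the free factor

$$\pi_1(S_v\times F_v)\big/\langle\!\langle\pi_1(S_v\times\partial F_v)\rangle\!\rangle=\langle a_v,b_v\mid[a_v,b_v]\rangle .$$

These generators may be drawn in any slice $\{s\}\times F_v$, because the base point $(s,*_v)$ stays in $C$ as $s$ moves in $S_v$.

Then attach the edge pieces. The piece $F_u\times F_v$ is attached along its whole boundary

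$$(F_u\times\partial F_v)\cup(\partial F_u\times F_v),$$

which lies in the vertex pieces of $u$ and $v$. The two halves of this boundary meet in a torus. Its fundamental group is therefore generated by the loops $a_u,b_u$ in $F_u\times\{*_v\}$ and $a_v,b_v$ in $\{*_u\}\times F_v$, all based at $(*_u,*_v)\in C$.

The group $\pi_1(F_u\times F_v)$ has the same four generators, with defining relators $[a_u,a_v]$, $[a_u,b_v]$, $[b_u,a_v]$, $[b_u,b_v]$. So attaching the piece adds exactly these four relators. Hence $\pi_1(N)\cong\pi$. $\square$

## 5. Proof of the theorem

Lemmas 2 and 3 give $q^{\mathrm{TOP}}(\pi)=70$.

Suppose that a closed oriented smooth 4-manifold $M$ has $\pi_1(M)\cong\pi$ and $\chi(M)=70$. By Lemma 2 its intersection form is even and has signature $\pm8$. Since $H^3(M)\cong H_1(M)$ is torsion-free, every class in $H^2(M;\mathbb Z/2)$ has an integral lift, and so has square zero. Wu's formula gives $w_2(M)=0$. Thus $M$ is spin of signature $\pm8$, contradicting Rokhlin's theorem. Therefore $q^{\mathrm{DIFF}}(\pi)>70$. $\blacksquare$

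## References

[DJ] M. W. Davis and T. Januszkiewicz, *Hyperbolization of polyhedra*, J. Differential Geom. 34 (1991), 347–388.

[F] M. H. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

[FQ] M. H. Freedman and F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

[H] A. Hildum, *The minimum $b_2$ problem for right-angled Artin groups*, Algebr. Geom. Topol. 15 (2015); arXiv:1401.2478.

[HW] J.-C. Hausmann and S. Weinberger, *Caractéristiques d'Euler et groupes fondamentaux des variétés de dimension 4*, Comment. Math. Helv. 60 (1985), 139–144.

[K] D. Kotschick, *Four-manifold invariants of finitely presentable groups*, in *Topology, Geometry and Field Theory*, World Scientific, 1994, 89–99.

[KL] P. Kirk and C. Livingston, *The geography problem for 4-manifolds with specified fundamental group*, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0608103.

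[ME] M. Miller Eismeier, *The topological and smooth Hausmann–Weinberger invariants disagree*, arXiv:2601.07040 (2026).

[R] V. A. Rokhlin, *New results in the theory of four-dimensional manifolds*, Dokl. Akad. Nauk SSSR 84 (1952), 221–224.
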